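\documentclass[nofootinbib,prd]{revtex4-1}
\usepackage{hyperref,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Complexity of static self--gravitating bodies without symmetry: A single complexity factor on the surface implies a Schwarzschild exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The complexity of a static sphere is described by one scalar in the orthogonal splitting of the Riemann tensor. We study static bodies with no spatial symmetry, for which that scalar is replaced by a tensor with five components. We show that the four additional components, evaluated on the surface of the body alone, measure how far the whole exterior field is from the Schwarzschild one. For an isolated body of positive mass with connected boundary, they vanish on the surface if and only if the exterior is Schwarzschild and the surface is a sphere of symmetry. No equation of state or energy condition is used, and the surface is not assumed to be equipotential, convex, or of spherical topology. The proof rests on an exact sum rule. Under a priori bounds on the surface, the same rule bounds the departure from the Schwarzschild field by the mean square of the four components, with the optimal exponent. The relation between the complexity factor and the Tolman mass is extended to non--symmetric interiors, where it becomes a sharp inequality.
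\end{abstract}
\maketitle

\section{Introduction}

A measure of complexity is useful to the extent that it tells us something about the system to which it is assigned. For self--gravitating fluids, the first proposals adapted the statistical measure of \cite{LMC}, and involved only the energy density (see e.g.\ \cite{SP}).

A different definition was given by Herrera \cite{H} for static spheres. His complexity factor $Y_{TF}$ is the only independent component of the trace--free electric part of the Riemann tensor. It vanishes for the homogeneous isotropic fluid, and it measures how much the Tolman mass differs from its value for that simplest configuration. The definition has been extended to time dependent spheres \cite{HDO1} and to the Bondi metric \cite{HDC}, and the condition $Y_{TF}=0$ is now a common tool for building stellar models (see \cite{Arias,review}).

Much less is known once spherical symmetry is dropped. It was anticipated in \cite{H} that several scalars might then be needed, and three were indeed found for static axially symmetric sources \cite{HDO2}. The examples in \cite{HDO2} suggested that complexity and symmetry are poorly correlated, and that paper left open what the vanishing of the factors implies physically, in particular for the Tolman mass. Later, non--spherical sources of the Schwarzschild field were constructed whose complexity reduces to one function, and this was conjectured to be a general feature of such sources \cite{HPH}.

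In this work we address the reverse implication, for static bodies with no symmetry at all. On any surface, the trace--free electric part of the Riemann tensor splits into a scalar $Y_{TF}$, a tangent vector $V_A$ and a trace--free tangent tensor $Q_{AB}$. Only the first one survives for a sphere. We shall prove that if $V_A$ and $Q_{AB}$ vanish on the boundary of an isolated body, then its exterior is Schwarzschild and the boundary is round (Theorem \ref{rigid}). We shall also prove that their size on the boundary controls the departure from that situation (Theorem \ref{stable}). Thus the idea behind \cite{H}, that complexity measures the departure from the simplest configuration, holds in a quantitative form without symmetry.

These statements belong to the family of uniqueness theorems initiated by Israel \cite{Israel}. The closest results that we know of concern horizons \cite{Robinson,Nozawa}, photon spheres and equipotential photon surfaces \cite{Cederbaum,CG,CCF}, and other equipotential boundaries \cite{AM}. In all of them the lapse is constant on the boundary by hypothesis. Characterizations based on other boundary data may be found in \cite{HW}. The surface of an anisotropic body need not be equipotential, and this is the main difficulty here.

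The Newtonian counterpart of Theorem \ref{rigid} is elementary. There the hypothesis forces the gradient of the potential $\Phi$ to be a constant multiple of $\mathbf x-\mathbf x_0$ on the boundary. The harmonic field $(\mathbf x-\mathbf x_0)\times\nabla\Phi$ then vanishes on the boundary, and hence outside. This is the spherical case of the converse of Newton's theorem on ellipsoids \cite{Dive,Nik}. The argument uses the rotations of flat space, which are not available in general relativity.

We shall use instead Robinson's divergence identity \cite{Robinson}, written with the tensor of Nozawa et al.\ \cite{Nozawa}, together with the Gauss--Bonnet formula for the direction of the gravitational acceleration. The new ingredients are two first integrals on the surface, and a combination of those two identities whose boundary term has a sign even when the lapse varies.

The variables are introduced in section II and the complexity factors in section III. Section IV is devoted to the sum rule. Bodies with a single complexity factor on the surface are treated in section V, and those close to this condition in section VI. The last section contains a summary and some open questions.

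\section{THE VARIABLES AND THE EQUATIONS}

\subsection{Einstein equations}

We take $G=c_{\rm light}=1$ and write the static line element as
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad N>0 .
\end{equation}
The connection and the Ricci tensor of $h_{ij}$ are denoted by $D_i$ and $R_{ij}$, and we put
\begin{equation}
H_{ij}=D_iD_jN,\qquad W=D_iND^iN,\qquad s=1-N^2 .
\end{equation}
The matter has energy density $\mu$, mean pressure $P$ and trace--free stress $\Pi_{ij}$, all of them unrestricted. Of the interior field equations we shall need only
\begin{equation}
D^2N=4\pi(\mu+3P)N .
\label{poisson}
\end{equation}

The exterior $\mathcal E$ of the body is a connected orientable three--manifold whose boundary $\Sigma$ is closed and connected. The fields are smooth up to $\Sigma$, with $N>0$ there, and satisfy
\begin{equation}
NR_{ij}=H_{ij},\qquad D^2N=0 .
\label{vac}
\end{equation}
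Outside a compact set, $\mathcal E$ consists of one asymptotically flat end, in which
\begin{equation}
h_{ij}=\delta_{ij}+O_1(|x|^{-1}),\qquad N=1-\frac{M}{|x|}+O_2(|x|^{-2}),\qquad M>0 .
\label{AF}
\end{equation}
Here $O_k$ means that the estimate may be differentiated $k$ times. These assumptions hold throughout the paper.

\subsection{The boundary surface}

Let $n^i$ be the unit normal to $\Sigma$ pointing into $\mathcal E$, and let $\psi=n^iD_iN$. The induced metric is $\gamma_{AB}$, with connection $\nabla_A$ and Gaussian curvature $\mathcal K$. The second fundamental form is $K_{AB}=D_An_B$, with trace $K$. The Euler characteristic of $\Sigma$ is $\chi\le2$. An index $n$ denotes contraction with $n^i$. Then, on either side of $\Sigma$,
\begin{equation}
H_{AB}=\nabla_A\nabla_BN+\psi K_{AB},\qquad H_{An}=\nabla_A\psi-K_A{}^B\nabla_BN .
\label{Hsurf}
\end{equation}
The interior is taken to be smooth up to $\Sigma$ and matched to $\mathcal E$ by the Darmois conditions. These state that $\gamma_{AB}$, $N$, $K_{AB}$ and $\psi$ are continuous. By (\ref{Hsurf}), $H_{AB}$ and $H_{An}$ are continuous as well, even if the energy density jumps.

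\subsection{The Tolman mass and the Schwarzschild field}

By (\ref{poisson}), the Tolman mass \cite{Tolman} inside a closed surface $S$ is a flux,
\begin{equation}
m_T(S)=\int(\mu+3P)N\,dV=\frac1{4\pi}\oint_S n^iD_iN\,dA .
\end{equation}
In particular, (\ref{vac}) and (\ref{AF}) give
\begin{equation}
\oint_\Sigma\psi\,dA=4\pi M .
\label{flux}
\end{equation}

Where $N<1$, the departure from the Schwarzschild field is described by the tensor \cite{Nozawa}
\begin{equation}
\Theta_{ij}=H_{ij}-\frac{2N}{s}\left(Wh_{ij}-3D_iND_jN\right).
\end{equation}
It vanishes for the Schwarzschild solution, and we shall see in section V that the converse holds in our setting.

\section{THE COMPLEXITY FACTORS}

For the static observers $u^\alpha$, the electric part of the Riemann tensor is
\begin{equation}
Y_{ij}=R_{i\alpha j\beta}u^\alpha u^\beta=\frac{H_{ij}}{N}=\frac{4\pi}{3}(\mu+3P)h_{ij}+E_{ij}-4\pi\Pi_{ij},
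\end{equation}
where $E_{ij}$ is the electric part of the Weyl tensor. Following \cite{H,HDO2}, complexity is described by the trace--free part of $Y_{ij}$. Relative to a surface with unit normal $n^i$, its five components are
\begin{equation}
Y_{TF}=\tfrac12\gamma^{AB}Y_{AB}-Y_{nn},\qquad V_A=Y_{An},\qquad Q_{AB}=Y_{AB}-\tfrac12\gamma_{AB}\gamma^{CD}Y_{CD}.
\label{factors}
\end{equation}
On the spheres of symmetry of a spherical body one has $V_A=Q_{AB}=0$, and $Y_{TF}$ is the complexity factor of \cite{H},
\begin{equation}
Y_{TF}=8\pi(P_r-P_\bot)-\frac{4\pi}{r^3}\int_0^r\tilde r^3\mu'\,d\tilde r .
\end{equation}

Accordingly, we say that a body has \emph{a single complexity factor on its surface} if
\begin{equation}
V_A=0,\qquad Q_{AB}=0\qquad\hbox{on }\Sigma .
\label{single}
\end{equation}
Three features of this condition should be noticed.
\begin{itemize}
\item It says that, at each point of $\Sigma$, the tidal field is axially symmetric about the normal.
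\item It leaves $Y_{TF}$ free, and says nothing about the matter below the surface. It is therefore much weaker than the vanishing of complexity.
\item By (\ref{Hsurf}), $V_A$ and $Q_{AB}$ are continuous across $\Sigma$. They may be computed from the source or from the vacuum field.
\end{itemize}

From now on we work on the vacuum side, and write $v_A=NV_A$, $q_{AB}=NQ_{AB}$. Since $H_{ij}$ is trace--free there,
\begin{equation}
H_{AB}=f\gamma_{AB}+q_{AB},\qquad H_{An}=v_A,\qquad H_{nn}=-2f,
\label{split}
\end{equation}
which defines the function $f$ on $\Sigma$. On a sphere of symmetry of the Schwarzschild solution of mass $M$, with areal radius $r=2M/s$,
\begin{equation}
W=\frac{s^4}{16M^2},\qquad f=\frac{Ns^3}{8M^2}.
\label{schw}
\end{equation}

\section{A SUM RULE FOR THE EXTERIOR FIELD}

\subsection{The equations on the surface}

From $D_iW=2H_{ij}D^jN$ and (\ref{split}) we obtain
\begin{eqnarray}
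\nabla_AW&=&2f\nabla_AN+2q_A{}^B\nabla_BN+2\psi v_A,\label{tanW}\\
n^iD_iW&=&-4f\psi+2v^A\nabla_AN .\label{norW}
\end{eqnarray}
The scalar curvature of $h_{ij}$ vanishes in $\mathcal E$, so its Riemann tensor is
\begin{equation}
R_{ijkl}=h_{ik}R_{jl}+h_{jl}R_{ik}-h_{il}R_{jk}-h_{jk}R_{il},
\label{riem}
\end{equation}
and the Gauss equation reads
\begin{equation}
\mathcal K=\det(K_A{}^B)+\frac{2f}{N}.
\label{gauss}
\end{equation}

Next, we take the tangential components of the Ricci identity $D_iH_{jk}-D_jH_{ik}=R_{ijkl}D^lN$ and contract $j,k$ with $\gamma^{BC}$. On the left we use
\[
D_AH_{BC}=\nabla_A(f\gamma_{BC}+q_{BC})+K_{AB}v_C+K_{AC}v_B ,
\]
and on the right (\ref{vac}) and (\ref{riem}). The result is
\begin{equation}
\nabla_Af-\nabla^Bq_{AB}+K_A{}^Bv_B-Kv_A=-\frac{\psi v_A+2f\nabla_AN}{N}.
\label{codazzi}
\end{equation}
This suggests introducing on $\Sigma$ the two functions
\begin{equation}
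c=N^2f,\qquad a=W+2Nf,\qquad\hbox{so that}\qquad f=\frac{c}{N^2},\qquad W=a-\frac{2c}{N}.
\label{ac}
\end{equation}
Equations (\ref{codazzi}) and (\ref{tanW}) then become
\begin{eqnarray}
\nabla_Ac&=&N^2\left(\nabla^Bq_{AB}+Kv_A-K_A{}^Bv_B\right)-N\psi v_A,\label{dc}\\
\nabla_Aa&=&2q_A{}^B\nabla_BN+2\psi v_A+\frac{2}{N}\nabla_Ac .\label{da}
\end{eqnarray}
Thus $a$ and $c$ are constant when (\ref{single}) holds, whether or not $N$ is.

In the next three subsections we suppose that $N<1$ in $\mathcal E$ and $\psi>0$ on $\Sigma$. In section V both facts will be deduced from (\ref{single}).

\subsection{The divergence identity}

Bochner's formula and (\ref{vac}) give
\begin{equation}
\mathcal LW=2H_{ij}H^{ij},\qquad \mathcal L\equiv D^2-\frac1N D^iND_i=ND_i\frac1N D^i .
\label{bochner}
\end{equation}
From Robinson's family of vector fields \cite{Robinson} we select
\begin{equation}
Z_i=\frac{\alpha}{N}D_iW+\beta WD_iN,\qquad \alpha=\frac{4(1+N^2)}{s^3},\qquad \beta=\frac{16(1+2N^2)}{s^4}.
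\end{equation}
These coefficients satisfy
\[
\frac1N\frac{d\alpha}{dN}+\beta=\frac{12\alpha}{s},\qquad \frac{d\beta}{dN}=\frac{48N\alpha}{s^2},
\]
while
\[
\Theta_{ij}\Theta^{ij}=H_{ij}H^{ij}+\frac{6N}{s}D^iND_iW+\frac{24N^2}{s^2}W^2 .
\]
Together with (\ref{bochner}), this gives $D_iZ^i=2\alpha\,\Theta_{ij}\Theta^{ij}/N$.

By (\ref{AF}), at large distances $s\simeq2M/|x|$, $W\simeq M^2/|x|^4$, and the radial derivative of $W$ is $-4M^2/|x|^5$ to leading order. The flux of $Z_i$ at infinity is therefore $4\pi(-4+3)/M=-4\pi/M$. Integrating over $\mathcal E$ and using (\ref{norW}), we find
\begin{equation}
I+\frac{4\pi}{M}+\oint_\Sigma\left[\psi\eta+\frac{8(1+N^2)}{Ns^3}v^A\nabla_AN\right]dA=0,
\label{rob}
\end{equation}
where
\begin{equation}
I=8\int_{\mathcal E}\frac{1+N^2}{Ns^3}\,\Theta_{ij}\Theta^{ij}\,dV\ge0,\qquad
\eta=\frac{16(1+2N^2)W}{s^4}-\frac{16(1+N^2)f}{Ns^3}.
\label{Ieta}
\end{equation}

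\subsection{The Gauss--Bonnet formula}

Let $e_i=D_iN/\sqrt W$ along $\Sigma$. The planes orthogonal to $e_i$ form an oriented bundle over $\Sigma$. Since $\psi>0$, orthogonal projection identifies it with the tangent bundle, so its Euler number is $\chi$. Hence the curvature of any metric connection on it integrates to $2\pi\chi$ (\cite{MS}, Appendix C).

We use the connection obtained by projecting $D_i$. Let $(n,X_1,X_2)$ be a positively oriented orthonormal frame. The Gauss equation for a subbundle and (\ref{riem}) give for the curvature
\begin{equation}
\det(e,D_{X_1}e,D_{X_2}e)-R_{ij}n^ie^j=\frac{\det(DN,HX_1,HX_2)}{W^{3/2}}-\frac{H_{ij}n^iD^jN}{N\sqrt W}.
\end{equation}
(For $e=n$ the left hand side reduces to $\mathcal K$.) From (\ref{split}), with $|q|^2=q_{AB}q^{AB}$,
\begin{eqnarray*}
\det(DN,HX_1,HX_2)&=&\psi\left(f^2-\tfrac12|q|^2\right)-fv^A\nabla_AN+q^{AB}v_A\nabla_BN,\\
H_{ij}n^iD^jN&=&-2f\psi+v^A\nabla_AN .
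\end{eqnarray*}
It follows that
\begin{equation}
\oint_\Sigma\psi\kappa\,dA=2\pi\chi+\oint_\Sigma\left[\frac{\psi|q|^2-2q^{AB}v_A\nabla_BN}{2W^{3/2}}+\left(\frac{f}{W^{3/2}}+\frac{1}{N\sqrt W}\right)v^A\nabla_AN\right]dA,
\label{gb}
\end{equation}
with
\begin{equation}
\kappa=\frac{f^2}{W^{3/2}}+\frac{2f}{N\sqrt W}.
\label{kappa}
\end{equation}

\subsection{The sum rule}

For any constant $m>0$, let us define
\begin{equation}
F_m=\eta+\frac{2\kappa}{m}-\frac1{m^2},\qquad
\omega_m=\frac2m\left(\frac{f}{W^{3/2}}+\frac1{N\sqrt W}\right)-\frac{8(1+N^2)}{Ns^3}.
\label{Fm}
\end{equation}
Adding (\ref{rob}), $2/m$ times (\ref{gb}) and $-1/m^2$ times (\ref{flux}), we arrive at
\begin{eqnarray}
&&I+\oint_\Sigma\psi F_m\,dA+\frac{4\pi(M-m)^2}{Mm^2}+\frac{4\pi(2-\chi)}{m}\nonumber\\
&&\qquad\qquad=\oint_\Sigma\left[\frac{\psi|q|^2-2q^{AB}v_A\nabla_BN}{mW^{3/2}}+\omega_m v^A\nabla_AN\right]dA .
\label{sum}
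\end{eqnarray}
This identity is exact. Its right hand side vanishes under (\ref{single}), and the only term on the left without an evident sign is the one containing $F_m$.

\subsection{The sign of the surface term}

Fix two numbers with $0<2c<a$. Through (\ref{ac}), we regard $W$, $f$, $\eta$ and $\kappa$ as functions of the single variable $N$ in the interval $2c/a<N<1$. It is convenient to use the ratios
\begin{equation}
\tau=\frac{sf}{2NW},\qquad \rho=\frac{4m\sqrt W}{s^2},
\end{equation}
which by (\ref{schw}) both equal one on a Schwarzschild sphere of mass $m$. In terms of them,
\begin{eqnarray}
\eta&=&\frac{\rho^2}{m^2}\left[1+2N^2-2\tau(1+N^2)\right],\qquad \kappa=\frac{\rho}{m}\,\tau\,(N^2\tau+s),\nonumber\\
\omega_m&=&\frac{8}{Ns^3}\left[\frac{2N^2\tau+s}{\rho}-1-N^2\right].
\label{rt}
\end{eqnarray}

The function $1/\tau=2N^2(aN-2c)/(cs)$ increases from $0$ to $\infty$, and
\begin{equation}
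\frac{d}{dN}\frac1\tau\ge\frac{2N^2a}{cs}\ge\frac{8c}{a}.
\label{dtau}
\end{equation}
There is therefore exactly one value $N_*$ at which $\tau=1$. Let $m_*$ be the value of $m$ for which also $\rho=1$ at $N_*$. By the implicit function theorem, $N_*$ and $m_*$ are smooth functions of $(a,c)$. From (\ref{rt}),
\begin{equation}
\kappa=\frac1{m_*},\qquad F_{m_*}=0,\qquad \omega_{m_*}=0\qquad\hbox{at }N=N_* .
\label{star}
\end{equation}

We now differentiate (\ref{Ieta}) and (\ref{kappa}), using $dW/dN=2f$ and $df/dN=-2f/N$. This gives
\begin{eqnarray*}
\frac{d\eta}{dN}&=&\frac{48f}{N^2s^4}\left[1-2N^2-N^4+\frac{2N^2(1+N^2)}{\tau}\right],\\
\frac{d\kappa}{dN}&=&-\frac{6f}{N^2s^2\sqrt W}\left[2N^4\tau^2+2N^2s\tau+s^2\right],
\end{eqnarray*}
and so, with $\rho$ computed for $m=m_*$,
\begin{equation}
\frac{dF_{m_*}}{dN}=\frac{48f}{N^2s^4}\left\{2N^2(1+N^2)\left(\frac1\tau-1\right)+\left[1+N^4-\frac{2N^4\tau^2+2N^2s\tau+s^2}{\rho}\right]\right\}.
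\label{dF}
\end{equation}
Observe that $2N^4+2N^2s+s^2=1+N^4$ identically, and that $\rho$ increases with $N$. For $N>N_*$ we have $\tau<1<\rho$, so both terms in the braces are positive. For $N<N_*$ we have $\rho<1<\tau$, and both are negative.

Keeping only the first term, and using (\ref{dtau}) and $f\ge c$, we see that the modulus of (\ref{dF}) is at least $768(c^2/a)|N-N_*|$. Integration from $N_*$ yields
\begin{equation}
F_{m_*}\ge\frac{384\,c^2}{a}\,(N-N_*)^2\qquad\hbox{for all }\ \frac{2c}{a}<N<1 .
\label{key}
\end{equation}
The choice of $\alpha$ and $\beta$ was made precisely so that the derivative (\ref{dF}) vanishes at $N_*$.

\section{BODIES WITH A SINGLE COMPLEXITY FACTOR ON THE SURFACE}

\subsection{The exterior field}

We now assume (\ref{single}), so that $a$ and $c$ are constant on $\Sigma$. We shall use the strong maximum principle and Hopf's lemma (\cite{GT}, Sec.\ 3.2). They state that a nonconstant function with $\mathcal L\Psi\ge0$ (or $D^2\Psi\ge0$) cannot attain its maximum in the interior of $\mathcal E$, and that $n^iD_i\Psi<0$ wherever it attains it on $\Sigma$.

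Let us first show that $c>0$ and $N<1$. The function $W$ is positive far away and tends to zero at infinity. By (\ref{bochner}) it attains its maximum at some point $p\in\Sigma$, and (\ref{norW}) then gives
\begin{equation}
c\,\psi(p)>0 .
\label{cpsi}
\end{equation}
Since $M>0$, the harmonic function $N$ takes values below one. Its minimum over $\mathcal E$ is thus attained on $\Sigma$, and $\psi>0$ at every point where this happens. If $c$ were negative, $W=a-2c/N$ would be largest on $\Sigma$ where $N$ is smallest. Then $\psi(p)>0$, contradicting (\ref{cpsi}).

Hence $c>0$, $\psi(p)>0$, and $p$ is a maximum point of $N$ on $\Sigma$. If $N(p)\ge1$, it would be a maximum point of $N$ on all of $\mathcal E$, which is incompatible with $\psi(p)>0$. So $N<1$ on $\Sigma$, and by the maximum principle throughout $\mathcal E$. It follows that $a=W+2c/N>2c$.

Next we show that $\psi>0$ on all of $\Sigma$. To this end we compare $W$ with a function of the lapse, a device familiar from the theory of static perfect fluids \cite{BS}. The function
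\[
\Psi=W-a+\frac{2c}{N}
\]
vanishes on $\Sigma$ and tends to $2c-a<0$ at infinity. It also satisfies
\[
\mathcal L\Psi=2H_{ij}H^{ij}+\frac{6cW}{N^3}\ge0 .
\]
Therefore every point of $\Sigma$ is a maximum point of $\Psi$. Hopf's lemma and (\ref{norW}) give $0>n^iD_i\Psi=-6f\psi$, that is, $\psi>0$. In particular $W>0$, so $2c/a<N<1$ on $\Sigma$.

We may now apply (\ref{sum}) with $m=m_*(a,c)$. The right hand side is zero, and by (\ref{key}) each of the four terms on the left is non--negative. All of them must vanish:
\begin{equation}
\Theta_{ij}=0\ \hbox{ in }\mathcal E,\qquad N=N_*\ \hbox{ on }\Sigma,\qquad M=m_*,\qquad \chi=2 .
\end{equation}

It remains to integrate $\Theta_{ij}=0$, which is standard (cf.\ \cite{Nozawa}). Contraction with $D^jN$ shows that $W/s^4$ is constant, and (\ref{AF}) gives $W=s^4/(16M^2)$. Thus $N$ has no critical points, and its gradient flow identifies $\mathcal E$ with $[N_*,1)\times\Sigma$.

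Put $r=2M/s$. Then $D_irD^ir=N^2$, and $\Theta_{ij}=0$ shows that the level surfaces have $K_{AB}=(N/r)\gamma_{AB}$ and $f=NM/r^3$. Hence $h=dr^2/N^2+r^2\sigma$, with $\sigma$ a metric on $\Sigma$ independent of $r$. By (\ref{gauss}), $\mathcal K=N^2/r^2+2M/r^3=1/r^2$, so $\sigma$ is the unit round metric. This is the Schwarzschild solution.

Conversely, (\ref{single}) clearly holds on its spheres of symmetry. We have proved the following.

\begin{theorem}\label{rigid}
A static body whose exterior satisfies the assumptions of section II has a single complexity factor on its surface if and only if $\mathcal E$ is the region $r\ge r_\Sigma$ of the Schwarzschild solution of mass $M$, for some constant $r_\Sigma>2M$.
\end{theorem}

Some comments on this result are called for.
\begin{itemize}
\item Only the vacuum field enters the proof, so $\Sigma$ may be any closed connected surface surrounding the source. If the field outside is not the Schwarzschild one, $V_A$ and $Q_{AB}$ cannot both vanish identically on any such surface.
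\item No Weyl field of positive mass other than Schwarzschild can be produced by a source whose three complexity factors \cite{HDO2} vanish, even if they do so only on its surface. This restricts the matching to a Weyl exterior mentioned in Sec.\ IV\,B of \cite{HDO2}, whenever the assumptions of section II are met.
\item Nothing can be concluded about the symmetry of the interior. The sources in \cite{HPH} are not spherical, although all the factors (\ref{factors}) vanish on their boundary.
\item If $N$ is assumed constant on $\Sigma$, then by (\ref{Hsurf}) condition (\ref{single}) holds when $\psi$ is constant and $\Sigma$ is umbilic. For connected boundary and positive mass, Theorem \ref{rigid} thus contains the uniqueness of photon spheres and equipotential photon surfaces \cite{Cederbaum,CG,CCF}, whose time slices have these properties.
\end{itemize}

\subsection{The Tolman mass}

Theorem \ref{rigid} allows us to extend the formula on which the definition in \cite{H} is based. Let the body satisfy (\ref{single}), so that $\Sigma$ is a level surface of $N$. Let $S$ be a closed connected level surface inside the body, of area $4\pi r^2$, such that $N$ has no critical points in the closed shell $\Omega$ between $S$ and $\Sigma$. The shell need not have any symmetry.

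Taking the factors (\ref{factors}) relative to the level surfaces, we have in $\Omega$
\begin{equation}
D_i\left(\frac{D^iN}{W^{3/2}}\right)=\frac{D^2N-3H_{nn}}{W^{3/2}}=\frac{2NY_{TF}}{W^{3/2}} .
\end{equation}
On $\Sigma$ we know that $W=M^2/r_\Sigma^4$, so integration gives
\[
\frac1{4\pi}\oint_S\frac{dA}{W}=\frac{r_\Sigma^6}{M^2}-\frac1{2\pi}\int_\Omega\frac{NY_{TF}}{W^{3/2}}\,dV .
\]
On the other hand, H\"older's inequality states that
\[
(4\pi r^2)^3\le\left(\oint_S\sqrt W\,dA\right)^2\oint_S\frac{dA}{W},
\]
with equality exactly when $W$ is constant on $S$. On a level surface $\nabla_AW=2N\sqrt W\,V_A$. Therefore
\begin{equation}
m_T(S)\ge M\left(\frac{r}{r_\Sigma}\right)^3\left[1-\frac{M^2}{2\pi r_\Sigma^6}\int_\Omega\frac{NY_{TF}}{W^{3/2}}\,dV\right]^{-1/2},
\label{tolman}
\end{equation}
with equality if and only if $V_A=0$ on $S$.

For a spherical body, (\ref{tolman}) is an equality, equivalent to the expression for the Tolman mass in \cite{H}. In general, $Y_{TF}\ge0$ implies $m_T\ge M(r/r_\Sigma)^3$, and $Y_{TF}=V_A=0$ implies $m_T=M(r/r_\Sigma)^3$. On these level surfaces, vanishing complexity thus fixes the distribution of the Tolman mass just as it does for spheres. This answers the question raised in \cite{HDO2}.

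\section{BODIES WITH SMALL NON--SPHERICAL COMPLEXITY}

\subsection{The estimate}

We now drop (\ref{single}), and measure its failure by
\begin{equation}
\epsilon^2=\oint_\Sigma\left(V_AV^A+Q_{AB}Q^{AB}\right)dA .
\end{equation}
Let us choose units with $M=1$, and let $\lambda_1$ be the first nonzero eigenvalue of $-\nabla^2$ on $\Sigma$. We assume that, for some constant $L$, on the vacuum side of $\Sigma$,
\begin{equation}
N,\ 1-N,\ \psi,\ f,\ \lambda_1\ge\frac1L,\qquad\quad \sqrt W,\ |H_{ij}|,\ |K_{AB}|\le L .
\label{bounds}
\end{equation}
Such an $L$ exists whenever $N<1$, $\psi>0$ and $f>0$ on $\Sigma$. No smallness is required. By the maximum principle $N<1$ in $\mathcal E$, so (\ref{sum}) applies, and by (\ref{flux}) the area of $\Sigma$ is at most $4\pi L$. Below, $C$ stands for positive constants depending only on $L$, $\|\cdot\|$ is the $L^2$ norm on $\Sigma$, and a bar denotes the mean value over $\Sigma$.

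The first step is to show that $a$ and $c$ are almost constant. We use the argument of De Lellis and Topping \cite{DT}. Let $y$ be either $a$ or $c$. Equations (\ref{dc}) and (\ref{da}) have the form
\[
\nabla_Ay=\nabla^Bp_{AB}+w_A,\qquad \|p\|+\|w\|\le C\epsilon ,
\]
with $p_{AB}=N^2q_{AB}$ for $y=c$, and $p_{AB}=2Nq_{AB}$ for $y=a$.

Solve $\nabla^2\phi=y-\bar y$ on $\Sigma$. Then $\|\nabla\phi\|^2\le L\|y-\bar y\|^2$. Since $\mathcal K\ge-C$ by (\ref{gauss}), Bochner's formula gives
\[
\|\nabla\nabla\phi\|^2=\|y-\bar y\|^2-\oint_\Sigma\mathcal K|\nabla\phi|^2dA\le C\|y-\bar y\|^2 .
\]
Integrating by parts,
\[
\|y-\bar y\|^2=\oint_\Sigma\left(p^{AB}\nabla_A\nabla_B\phi-w^A\nabla_A\phi\right)dA\le C\epsilon\,\|y-\bar y\| .
\]
Hence the function $d=|a-\bar a|+|c-\bar c|$ satisfies
\begin{equation}
\|d\|\le C\epsilon .
\label{d}
\end{equation}

The second step is to estimate the terms of (\ref{sum}) pointwise. By (\ref{bounds}), the pair $(a,c)$, and so also $(\bar a,\bar c)$, lies in the compact convex set
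\[
c\ge L^{-3},\qquad a-2c\ge L^{-2},\qquad a\le L^2+2L .
\]
On this set $N_*$, $m_*$ and $1/m_*$ are bounded and Lipschitz, and $N_*$ stays away from $0$ and $1$. We put
\[
m=m_*(\bar a,\bar c),\qquad N_0=N_*(\bar a,\bar c),\qquad \delta=|N-N_*(a,c)| .
\]
In what follows $m_*$ means $m_*(a,c)$, which is now a function on $\Sigma$. Then
\begin{equation}
\left|\frac1m-\frac1{m_*}\right|\le Cd,\qquad |N-N_0|\le\delta+Cd .
\label{lip}
\end{equation}

The segments joining $(N,a,c)$ to $(N_*(a,c),a,c)$ stay in a compact subset of the region $0<2c/a<N<1$, and this subset depends only on $L$. The functions $\kappa$ and $\omega_{m_*}$ are smooth in that region, so (\ref{star}) and (\ref{lip}) imply
\begin{equation}
\left|\kappa-\frac1{m_*}\right|\le C\delta,\qquad |\omega_m|\le C(\delta+d).
\label{om}
\end{equation}
Moreover, by (\ref{Fm}), (\ref{key}), (\ref{lip}) and (\ref{om}),
\begin{equation}
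F_m=F_{m_*}+2\left(\kappa-\frac1{m_*}\right)\left(\frac1m-\frac1{m_*}\right)-\left(\frac1m-\frac1{m_*}\right)^2\ge\frac{\delta^2}{C}-Cd^2 .
\label{Flow}
\end{equation}

Inserting (\ref{d}), (\ref{om}) and (\ref{Flow}) into (\ref{sum}), we obtain
\[
I+\|\delta\|^2+(M-m)^2+(2-\chi)\le C\epsilon^2+C\epsilon\,\|\delta\| .
\]
The last term can be absorbed on the left, so the left hand side is at most $C\epsilon^2$.

Finally, $\bar a-2\bar c/N_0$ and $\bar c/N_0^2$ are the Schwarzschild values (\ref{schw}) of $W$ and $f$ for lapse $N_0$ and mass $m$. By (\ref{ac}) and (\ref{lip}), the actual $W$ and $f$ differ from them by at most $C(\delta+d)$. Replacing $m$ by $M$ changes those values by at most $C|M-m|$. We have thus established our second result.

\begin{theorem}\label{stable}
Let the exterior satisfy the assumptions of section II and the bounds (\ref{bounds}), in units with $M=1$. Then there is a constant $N_0\in(0,1)$ such that
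\begin{equation}
I+(2-\chi)+\oint_\Sigma\left[(N-N_0)^2+(W-W_0)^2+(f-f_0)^2\right]dA\le C\oint_\Sigma\left(V_AV^A+Q_{AB}Q^{AB}\right)dA .
\label{final}
\end{equation}
Here $I$ is the integral (\ref{Ieta}) over the whole exterior, $W_0$ and $f_0$ are the values (\ref{schw}) on the sphere $N=N_0$ of the Schwarzschild solution of the same mass, and $C$ depends only on $L$.
\end{theorem}

In particular, $\Sigma$ must have the topology of a sphere as soon as $C\epsilon^2<2$.

\subsection{An example}

Consider the Schwarzschild field outside the surface $r=R+\zeta P_2(\cos\theta)$, where $R>2M$ and $P_2$ is the Legendre polynomial. For small $\zeta$, the bounds (\ref{bounds}) hold with a fixed $L$. The normal is tilted from the radial direction by an angle of order $\zeta$, so $\epsilon=O(\zeta)$.

On this surface,
\[
N=N(R)+\frac{M\zeta P_2}{R^2N(R)}+O(\zeta^2).
\]
Whatever the constant $N_0$, the left hand side of (\ref{final}) therefore exceeds a fixed positive multiple of $\zeta^2$. The power $\epsilon^2$ in Theorem \ref{stable} cannot be replaced by a higher one.

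\section{Conclusions}

We have studied the complexity of static isolated bodies without assuming any spatial symmetry. The components of the trace--free electric part of the Riemann tensor turn out to play distinct roles:
\begin{itemize}
\item The factors $V_A$ and $Q_{AB}$ vanish on the surface exactly when the exterior is Schwarzschild and the surface is a sphere of symmetry. More than one scalar is therefore needed for every other exterior field, which makes precise the expectation expressed in \cite{H}.
\item Their mean square on the surface bounds the departure from the Schwarzschild field, with the best possible exponent.
\item When they vanish on the surface, $Y_{TF}$ keeps its original meaning. It governs the distribution of the Tolman mass through (\ref{tolman}), even if the interior is not symmetric.
\end{itemize}
So complexity and symmetry, which appear unrelated when only interior solutions are examined \cite{HDO2}, are closely linked once the source is joined to an asymptotically flat vacuum.

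Several questions are not settled by our arguments.
\begin{itemize}
\item We used the connectedness of $\Sigma$ to have a single pair of constants $a$, $c$. Can a static system of several bodies satisfy (\ref{single}) on each of them?
\item Theorem \ref{stable} is an integral estimate, with a constant that we have not optimized. Can it be turned into explicit bounds on the individual multipole moments?
\item Is there an analogous characterization of the Reissner--Nordstr\"om field for charged bodies, and what replaces (\ref{single}) for rotating ones?
\end{itemize}

\end{document}
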